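\documentclass[letterpaper,11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz,hyperref}
\usetikzlibrary{decorations.markings}

\newcommand{\uq}{U_q(\mathfrak{sl}_n)}
\newcommand{\Str}{\mathcal{S}tr}
\newcommand{\Inv}{\operatorname{Inv}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Invariance of $\mathfrak{sl}_n$ web vectors by reversing strands}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Russell and Tymoczko attach to each untagged $\mathfrak{sl}_n$ web a sum over its
strandings and prove that this sum is a $\uq$-invariant vector. Their proof cuts the
web into cups, caps, and tripods and matches the pieces with intertwiners of Cautis,
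Kamnitzer, and Morrison. We give a short proof that leaves the web whole. When a
generator $E_c$ or $F_c$ is applied to the sum, the terms cancel in pairs, and the
pairing reverses a single strand. The only outside facts needed are the Jordan curve
theorem and the sum of the exterior angles of a polygon. The same argument applies to
minuscule webs in every simply laced type.
\end{abstract}

\maketitle

\section{Introduction}

A web is a plane graph that describes an invariant vector in a tensor product of
representations of a quantum group. Russell and Tymoczko \cite{RT} showed how to read
this vector from an $\mathfrak{sl}_n$ web $G$ using \emph{strandings}, which are
systems of colored directed paths in $G$. Their main theorem says that
\[
f(G)=\sum_{S\in\Str(G)}(-q)^{x(S)-y(S)}\,x_S
\]
is $\uq$-invariant. Here the monomial $x_S$ records how $S$ meets the boundary, $x(S)$
counts closed clockwise strands, and $y(S)$ counts all counterclockwise strands.

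The formula does not refer to a decomposition of $G$. Its proof in
\cite[Section 5 and Appendices A, B]{RT}, the only earlier proof we know, depends on
one and has two parts.
\begin{itemize}
\item First, the cup, the cap, and two kinds of tripod are each identified with a
composition of the equivariant maps of Cautis, Kamnitzer, and Morrison \cite{CKM}. A
separate lemma treats disjoint unions.
\item Second, $G$ is isotoped into a union of these pieces and the caps are attached
by induction. The exponent is followed through eight configurations of strands.
\end{itemize}
This leads to the question we answer here.
\begin{center}
\fbox{\emph{Can one see from the strandings themselves that $E_c$ and $F_c$ kill $f(G)$?}}
\end{center}
The terms of $E_cf(G)$ are indexed by pairs consisting of a stranding and one of its
open strands of color $c$. So are the terms of $F_cf(G)$. Reversing the chosen strand
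is an involution on these pairs, and we show that it changes the sign of each term.
The point to check is that reversal changes $x(S)-y(S)$ by exactly one, although it
reroutes many other strands. This holds because $x(S)-y(S)$ is a sum of angles, and at
each point of $G$ the other strands only trade their angles among themselves.

The ingredients have a history. Strand reversal is a version of the Kempe change from
graph coloring. For strandings it is defined, and shown to preserve validity, by Bo et
al.\ \cite{Bo}, who credit it to Emily Hafken and use it to study leading terms. The
closest precedent for our Lemma~\ref{lem:reversal} is due to Robert
\cite[Proposition 2.3]{Rob13}. For closed $\mathfrak{sl}_3$ webs he proves, using the
additivity of total curvature, that exchanging two consecutive colors along a cycle
changes the degree of a coloring by $\pm2$. Robert and Wagner use Kempe changes to show
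that their foam evaluation is a polynomial \cite{RW}. Oh and Yoon combine an exchange of
consecutive colors with the turning tangent theorem to prove that a generating function
for annular webs is symmetric \cite{OY}. Spreading the weight of a loop over its turns
is a classical device in statistical mechanics \cite{BKW}. What we add is a form of
Robert's lemma for open strands and all $n$, and the observation that it proves
invariance by cancellation.

\subsection*{Main results}
Theorem~\ref{thm:main} is the invariance theorem of \cite{RT}, for all $n$ and all
untagged webs. Sections~\ref{sec:prelim} and~\ref{sec:strandings} set up its statement,
and Section~\ref{sec:vectors} contains the proof. We use no result of \cite{RT} or
\cite{CKM}. The proof has no induction and does not distinguish types of trivalent
vertices. Section~\ref{sec:applications}, which the proof does not need, gives two
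applications.
\begin{enumerate}
\item \textbf{Capping} (Proposition~\ref{prop:cap}): the identity behind the induction
in \cite{RT} follows by comparing angles.
\item \textbf{Other Lie types} (Theorem~\ref{thm:minuscule}): the formula and its proof
extend to minuscule webs in types $D$ and $E$.
\end{enumerate}
The surjectivity of $f$ and the description of its kernel are separate theorems of
\cite{RT}, and we do not reprove them.

\subsection*{Broader context}
Webs were introduced by Kuperberg \cite{Kup}. State sums for them appear in
\cite{MOY} for closed webs, in \cite{KK} for $n=3$, in \cite{FLL} at $q=1$, and in
\cite{GPPSS}. For closed webs, Robert expressed the exponent through the orientations
of two-colored cycles \cite{Rob15}. Bigelow labeled the same curves by roots and
evaluated them by turning numbers \cite{Big}. We follow his root-theoretic point of view
in Section~\ref{sec:minuscule}.

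\section{Preliminaries}\label{sec:prelim}

Fix $n\ge2$. Our conventions are those of \cite{RT}.

\subsection{Untagged webs}
We consider finite directed graphs embedded in the half-plane below a horizontal axis,
up to isotopy relative to the axis. Such a graph meets the axis exactly in its
univalent \emph{boundary vertices} $v_1,\dots,v_m$, numbered from the left. The other
vertices are trivalent and are called \emph{interior}. Circles without vertices are
allowed. Write $e_t$ for the edge at $v_t$. Put $\sigma_v(e)=1$ if the edge $e$ points
into $v$, and $\sigma_v(e)=-1$ if it points out of $v$.

\begin{definition}
An \emph{untagged $\mathfrak{sl}_n$ web} is such a graph $G$ with edge weights
$\ell(e)\in\{1,\dots,n-1\}$ satisfying
$\sum_{e\ni v}\sigma_v(e)\ell(e)\equiv0\pmod n$ at every interior vertex $v$. Set
$k_t=\ell(e_t)$ if $e_t$ points into $v_t$, and $k_t=n-\ell(e_t)$ otherwise. We write
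$F(\vec k)$ for the set of webs with a given $\vec k=(k_1,\dots,k_m)$, and
$\mathcal F(\vec k)$ for the $\mathbb C(q)$-vector space with basis $F(\vec k)$.
\end{definition}

\subsection{Representation theory of $\uq$}
For $b\in\{0,1\}^n$, let $|b|$ be the number of ones in $b$. For $1\le c<n$, put
$\alpha_c^\vee(b)=b_c-b_{c+1}$, and let $s_c$ be the transposition $(c\;\,c+1)$, acting
on vectors by exchanging two entries. The fundamental representation $V_k$ has a
$\mathbb C(q)$-basis $\{x_b:|b|=k\}$ on which the generators of $\uq$ act by
\begin{equation}\label{eq:action}
K_cx_b=q^{\alpha_c^\vee(b)}x_b,\qquad
E_cx_b=\begin{cases}x_{s_cb}&\text{if }\alpha_c^\vee(b)=-1,\\0&\text{otherwise,}\end{cases}
\qquad
F_cx_b=\begin{cases}x_{s_cb}&\text{if }\alpha_c^\vee(b)=1,\\0&\text{otherwise.}\end{cases}
\end{equation}
They act on $V(\vec k)=V_{k_1}\otimes\dots\otimes V_{k_m}$ through the coproduct
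\begin{equation}\label{eq:coproduct}
\Delta K_c=K_c\otimes K_c,\qquad
\Delta E_c=E_c\otimes K_c+1\otimes E_c,\qquad
\Delta F_c=F_c\otimes1+K_c^{-1}\otimes F_c.
\end{equation}
The space $\Inv(\vec k)$ of \emph{invariant vectors} consists of the elements of
$V(\vec k)$ that are fixed by every $K_c$ and killed by every $E_c$ and $F_c$.

\section{Strandings and binary labelings}\label{sec:strandings}

\subsection{Valid strandings}
A \emph{path system} on $G$ is a set of pairwise disjoint directed simple paths, each
of which is either closed or \emph{open}, meaning that it joins two boundary vertices.
We record it as a function $L:E(G)\to\{0,\pm1\}$. The value $L(e)$ is $1$ if a path
runs with $e$, is $-1$ if a path runs against $e$, and is $0$ otherwise. Three numbers
in $\{0,\pm1\}$ add to zero exactly when they are $0,0,0$ or $1,-1,0$ in some order.
Hence a function $L:E(G)\to\{0,\pm1\}$ is a path system if and only if
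\begin{equation}\label{eq:flow}
\sum_{e\ni v}\sigma_v(e)L(e)=0\qquad\text{at every interior vertex }v.
\end{equation}

\begin{definition}
A \emph{stranding} $S$ of $G$ is a list of path systems $L_1,\dots,L_{n-1}$. The paths
of $L_c$ are the \emph{simple strands of color $c$}. We call $S$ \emph{valid}, and write
$S\in\Str(G)$, if for every edge $e$:
\begin{enumerate}
\item the sequence $L_1(e),\dots,L_{n-1}(e)$ has nonzero terms, and they alternate in sign;
\item $\sum_c c\,L_c(e)$ equals $\ell(e)$ if the last nonzero term is $1$, and
$\ell(e)-n$ if it is $-1$.
\end{enumerate}
\end{definition}

\subsection{Binary labelings}
Let $\vec1=(1,\dots,1)$. A \emph{binary labeling} of $G$ gives each edge a vector
$b(e)\in\{0,1\}^n$ with $|b(e)|=\ell(e)$, so that
$\sum_{e\ni v}\sigma_v(e)b(e)\in\mathbb Z\vec1$ at every interior vertex $v$. The next
lemma is from \cite{RT}; we include a proof for completeness.

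\begin{lemma}\label{lem:dictionary}
The equations $L_c(e)=\alpha_c^\vee(b_S(e))$ define a bijection $S\mapsto b_S$ from
valid strandings to binary labelings.
\end{lemma}

\begin{proof}
Condition (1) holds exactly when the $L_c(e)$ are the differences $b_c-b_{c+1}$ of a
nonconstant binary vector $b$, which is then unique. The last nonzero difference is $1$
if $b_n=0$ and is $-1$ if $b_n=1$. Since $\sum_cc\,(b_c-b_{c+1})=|b|-nb_n$,
condition (2) says $|b|=\ell(e)$. Finally, \eqref{eq:flow} holds for every $L_c$ exactly
when consecutive entries of each vector $\sum_{e\ni v}\sigma_v(e)b(e)$ agree.
\end{proof}

\subsection{Induced $(i,j)$-strands}
For $S\in\Str(G)$ and $1\le i<j\le n$, put
\[
L^S_{i,j}(e)=L_i(e)+\dots+L_{j-1}(e)=b_S(e)_i-b_S(e)_j .
\]
This function satisfies \eqref{eq:flow} and takes values in $\{0,\pm1\}$, so it is a
path system. Its paths are the \emph{$(i,j)$-strands} of $S$. Note that
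$L^S_{c,c+1}=L_c$.

\section{Web vectors from strandings}\label{sec:vectors}

\subsection{The state-sum formula}
An open path is \emph{counterclockwise} if it ends to the right of where it starts, and
\emph{clockwise} otherwise. For a path system $L$, let
\[
d(L)=\#\{\text{closed clockwise paths of }L\}
-\#\{\text{counterclockwise paths of }L\text{, open or closed}\}.
\]
The \emph{strand exponent} $x(S)-y(S)$ of \cite{RT} is by definition
$d(S)=\sum_{i<j}d(L^S_{i,j})$. Let $\hat b_t(S)$ be $b_S(e_t)$ if $e_t$ points into
$v_t$, and $\vec1-b_S(e_t)$ otherwise. Then $|\hat b_t(S)|=k_t$, and we set
\[
x_S=x_{\hat b_1(S)}\otimes\dots\otimes x_{\hat b_m(S)},\qquad
f(G)=\sum_{S\in\Str(G)}(-q)^{d(S)}x_S\in V(\vec k).
\]

\begin{example}\label{ex:tripod}
Let $n=3$, and let $G$ have one interior vertex and three edges of weight $1$ pointing
to the axis. Figure~\ref{fig:tripod} shows two of its six strandings. On the left the
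$(1,2)$- and $(1,3)$-strands are counterclockwise, so the exponent is $-2$. On the right
only the $(2,3)$-strand is counterclockwise, so the exponent is $-1$. Reversing the
$(1,2)$-strand has changed the orientation of both other strands, but not their total
contribution. The two terms cancel under $E_1$:
\[
E_1\bigl(q^{-2}\,x_{010}\otimes x_{001}\otimes x_{100}
-q^{-1}\,x_{100}\otimes x_{001}\otimes x_{010}\bigr)
=(q^{-2}\cdot q-q^{-1})\,x_{100}\otimes x_{001}\otimes x_{100}=0.
\]
\end{example}

\begin{figure}[h]
\centering
\begin{tikzpicture}[scale=.9,
  strand/.style={very thick,blue,postaction={decorate},
  decoration={markings,mark=at position .36 with {\arrow{>}},
  mark=at position .68 with {\arrow{>}}}}]
\draw[dashed,<->] (-.8,0)--(3.8,0);
\draw[thick] (1.5,0)--(1.5,-1.1);
\draw[strand] (0,0)--(0,-1.1)--(3,-1.1)--(3,0);
\foreach \x/\l in {0/010,1.5/001,3/100}
  {\fill (\x,0) circle (2pt); \node[above] at (\x,0) {\small$\l$};}
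\fill (1.5,-1.1) circle (2pt);
\node at (4.75,-.55) {$\longleftrightarrow$};
\begin{scope}[xshift=6.5cm]
\draw[dashed,<->] (-.8,0)--(3.8,0);
\draw[thick] (1.5,0)--(1.5,-1.1);
\draw[strand] (3,0)--(3,-1.1)--(0,-1.1)--(0,0);
\foreach \x/\l in {0/100,1.5/001,3/010}
  {\fill (\x,0) circle (2pt); \node[above] at (\x,0) {\small$\l$};}
\fill (1.5,-1.1) circle (2pt);
\end{scope}
\end{tikzpicture}
\caption{Reversing the simple strand of color $1$, drawn in blue}\label{fig:tripod}
\end{figure}

\subsection{Invariance}
We first write $d(L)$ as a sum of angles. Draw $G$ with polygonal edges that meet the
axis at right angles, and call the vertices and bends of the drawing \emph{nodes}. For a
path system $L$ and a node $p$, define
\[
\theta_p(L)=
\begin{cases}
0&\text{if no path of $L$ meets $p$},\\
\pi/2&\text{if a path of $L$ starts or ends at $p$},\\
\text{the angle by which the path turns at $p$}&\text{if a path of $L$ passes through $p$}.
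\end{cases}
\]
Turning angles lie in $(-\pi,\pi)$, and left turns are positive. The number
$\theta_p(L)$ depends only on the values of $L$ on the edges containing $p$.

\begin{lemma}\label{lem:angles}
Every path system satisfies $\;d(L)=-\frac1{2\pi}\sum_p\theta_p(L)$.
\end{lemma}

\begin{proof}
Both sides are additive over paths, so assume $L$ is a single path. The turning angles
of a simple closed polygon add to $2\pi$ if it is counterclockwise and to $-2\pi$ if it
is clockwise \cite{Hopf}. This settles the closed case. If $L$ is open, close it up
along the axis. For counterclockwise $L$ the two new corners each turn by $\pi/2$, so
$\sum_p\theta_p(L)=2\pi$. For clockwise $L$ they each turn by $-\pi/2$, whereas
$\theta_p$ counts $+\pi/2$, so $\sum_p\theta_p(L)=-2\pi+\pi+\pi=0$.
\end{proof}

\begin{lemma}\label{lem:reversal}
Let $\gamma$ be an open simple strand of color $c$ in $S\in\Str(G)$. Applying $s_c$ to
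the labels on the edges of $\gamma$ gives the labeling of a valid stranding $S^\gamma$.
Its strands of color $c$ are those of $S$, with $\gamma$ replaced by its reverse
$\bar\gamma$. If $\gamma$ is counterclockwise, then $d(S^\gamma)=d(S)+1$.
\end{lemma}

\begin{proof}
Write $b'$ for the new labels. For a node $p$, let $w_p=s_c$ if $p$ lies on $\gamma$,
and $w_p=1$ otherwise. An edge that touches $\gamma$ without belonging to it carries no
strand of color $c$, so its label is fixed by $s_c$. Therefore
\begin{equation}\label{eq:local}
b'(e)=w_p\,b_S(e)\qquad\text{for every node $p$ and every edge $e$ containing $p$}.
\end{equation}
Since $w_p$ only permutes coordinates, $b'$ is a binary labeling. By
Lemma~\ref{lem:dictionary} it defines a valid stranding $S^\gamma$. The function $L_c$
is negated on $\gamma$ and unchanged elsewhere. If $\gamma$ is counterclockwise, this
raises $d(L_c)$ by one.

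Let $P$ be the set of pairs $i<j$ other than $(c,c+1)$. Because $c$ and $c+1$ are
consecutive, $(i,j)\mapsto(w_pi,w_pj)$ is a permutation of $P$. So \eqref{eq:local}
gives, at each node $p$,
\[
\sum_{(i,j)\in P}\theta_p\bigl(L^{S^\gamma}_{i,j}\bigr)
=\sum_{(i,j)\in P}\theta_p\bigl(L^{S}_{w_pi,\,w_pj}\bigr)
=\sum_{(i,j)\in P}\theta_p\bigl(L^{S}_{i,j}\bigr).
\]
Sum over $p$. By Lemma~\ref{lem:angles}, the pairs in $P$ contribute the same total to
$d(S^\gamma)$ as to $d(S)$.
\end{proof}

\begin{theorem}[Russell--Tymoczko]\label{thm:main}
For every $G\in F(\vec k)$, the vector $f(G)$ lies in $\Inv(\vec k)$. Hence $f$ defines
a linear map $\mathcal F(\vec k)\to\Inv(\vec k)$.
\end{theorem}

\begin{proof}
Fix a color $c$. In this proof, ``strand'' means open simple strand of color $c$. For
$S\in\Str(G)$, the number $\epsilon_u=\alpha_c^\vee(\hat b_u(S))$ is $1$ if a strand
ends at $v_u$, is $-1$ if a strand starts at $v_u$, and is $0$ otherwise. Thus
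$\sum_u\epsilon_u=0$, so $K_c$ fixes each $x_S$ and therefore fixes $f(G)$.

Let $\tau_u$ be the involution on monomials that applies $s_c$ to the label of the $u$th
factor. By \eqref{eq:action} and \eqref{eq:coproduct},
\begin{equation}\label{eq:EF}
E_cx_S=\sum_{u:\ \epsilon_u=-1}q^{\,\epsilon_{u+1}+\dots+\epsilon_m}\,\tau_ux_S,
\qquad
F_cx_S=\sum_{u:\ \epsilon_u=1}q^{-(\epsilon_1+\dots+\epsilon_{u-1})}\,\tau_ux_S.
\end{equation}
So $E_cf(G)$ and $F_cf(G)$ each have one term for every pair $(S,\gamma)$ with $\gamma$
a strand of $S$. The generator $E_c$ acts where $\gamma$ starts, and $F_c$ acts where
$\gamma$ ends. By Lemma~\ref{lem:reversal}, the map
$(S,\gamma)\mapsto(S^\gamma,\bar\gamma)$ is an involution on these pairs with no fixed
points. We show that matched terms cancel.

By symmetry, assume $\gamma$ runs from $v_r$ to $v_t$ with $r<t$. Then
$d(S^\gamma)=d(S)+1$ and $x_{S^\gamma}=\tau_r\tau_tx_S$. Every other strand of $S$ is
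disjoint from $\gamma$, so by the Jordan curve theorem it has both or neither of its
endpoints between $v_r$ and $v_t$. Hence $\sum_{r<u<t}\epsilon_u=0$. With
$h=\sum_{u>t}\epsilon_u$, the numbers $\epsilon_u$ have the following totals.
\[
\begin{array}{c|ccccc}
 & u<r & u=r & r<u<t & u=t & u>t\\ \hline
S & -h & -1 & 0 & 1 & h\\
S^\gamma & -h & 1 & 0 & -1 & h
\end{array}
\]
By \eqref{eq:EF}, the term of $E_cx_S$ belonging to $\gamma$ is $q^{h+1}\tau_rx_S$, and
the term of $E_cx_{S^\gamma}$ belonging to $\bar\gamma$ is
$q^h\tau_tx_{S^\gamma}=q^h\tau_rx_S$. For $F_c$ the two terms are $q^{h+1}\tau_tx_S$ and
$q^h\tau_rx_{S^\gamma}=q^h\tau_tx_S$. In both cases the matched pairs contribute a
single monomial with coefficient
\[
(-q)^{d(S)}q^{h+1}+(-q)^{d(S)+1}q^{h}=0.
\]
Therefore $E_cf(G)=F_cf(G)=0$.
\end{proof}

\section{Applications}\label{sec:applications}

\subsection{Capping}
We recover the identity of \cite{RT} that ties $f(G)$ to the vector computed from a
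decomposition of $G$. Define $C_k:V_k\otimes V_{n-k}\to\mathbb C(q)$ by
\[
C_k(x_b\otimes x_{b'})=
\begin{cases}(-q)^{\#\{i<j\,:\,b_i=1,\ b_j=0\}}&\text{if }b'=\vec1-b,\\
0&\text{otherwise.}\end{cases}
\]
To \emph{flip} an edge is to reverse it, replacing its weight $\ell$ by $n-\ell$ and any
label $b$ by $\vec1-b$. This changes neither the strands nor the monomials, so it does
not change $f$. Suppose $k_t+k_{t+1}=n$. After flips, $e_t$ points into $v_t$ and
$e_{t+1}$ points out of $v_{t+1}$, and both have weight $k_t$. Let $G^\cap$ be the web
obtained by joining these edges with a cap and extending the other boundary edges
vertically to a higher axis.

\begin{proposition}\label{prop:cap}
Applying $C_{k_t}$ to factors $t$ and $t+1$ of $f(G)$ gives $f(G^\cap)$.
\end{proposition}

\begin{proof}
The labelings of $G^\cap$ are the labelings of $G$ with $\hat b_{t+1}=\vec1-\hat b_t$.
Fix one, put $b=\hat b_t$, and draw the cap as three sides of a rectangle. Only the
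pairs $i<j$ with $b_i\ne b_j$ have strands meeting the cap. For such a pair, the angles
$\pi/2+\pi/2$ at $v_t$ and $v_{t+1}$ are replaced by the turning along the cap. This
turning is $\pi$ if $(b_i,b_j)=(0,1)$ and $-\pi$ if $(b_i,b_j)=(1,0)$. By
Lemma~\ref{lem:angles}, the exponent is unchanged in the first case and rises by one in
the second.
\end{proof}

\subsection{Minuscule webs in other types}\label{sec:minuscule}
Let $\mathfrak g$ be a simply laced simple Lie algebra with Weyl group $W$, simple roots
$\alpha_c$, and simple reflections $s_c$. A nonzero dominant weight $\lambda$ is
\emph{minuscule} if $\alpha^\vee(\lambda)\in\{0,\pm1\}$ for every root $\alpha$. The
simple $U_q(\mathfrak g)$-module $V_\lambda$ then has a basis $\{x_b:b\in W\lambda\}$ on
which the generators act by \eqref{eq:action}; see \cite[Chapter 5A]{Jan}. We keep the
coproduct \eqref{eq:coproduct}.

Let $G$ be a graph as in Section~\ref{sec:prelim} whose edges carry minuscule weights
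$\lambda(e)$. Such webs are studied in \cite{FKK}. A \emph{labeling} $b$ chooses
$b(e)\in W\lambda(e)$ for each edge, so that $\sum_{e\ni v}\sigma_v(e)b(e)=0$ at every
interior vertex. By \eqref{eq:flow}, each root $\alpha$ gives a path system
$L^b_\alpha(e)=\alpha^\vee(b(e))$. The weight $\hat b_t=\sigma_{v_t}(e_t)b(e_t)$ lies in
the orbit of a minuscule weight $\lambda_t$ that does not depend on $b$.

\begin{theorem}\label{thm:minuscule}
The following sum over the labelings of $G$ is $U_q(\mathfrak g)$-invariant:
\[
\sum_b(-q)^{\sum_{\alpha>0}d(L^b_\alpha)}\;x_{\hat b_1}\otimes\dots\otimes x_{\hat b_m}
\ \in\ V_{\lambda_1}\otimes\dots\otimes V_{\lambda_m}.
\]
It is nonzero whenever $G$ has a labeling.
\end{theorem}

\begin{proof}
In Lemma~\ref{lem:reversal}, replace strandings by labelings, pairs $i<j$ by positive
roots, and $L_c$ by $L^b_{\alpha_c}$. The reflection $s_c$ fixes each weight $\mu$ with
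$\alpha_c^\vee(\mu)=0$, which gives \eqref{eq:local}. It is linear and preserves
$W$-orbits, so $b'$ is a labeling. It satisfies
$\alpha^\vee(s_c\mu)=(s_c\alpha)^\vee(\mu)$, negates $\alpha_c$, and permutes the other
positive roots \cite[Section 10.2]{Hum}. Thus the lemma holds with the same proof. The
proof of Theorem~\ref{thm:main} uses only that lemma, planarity, \eqref{eq:action}, and
\eqref{eq:coproduct}, so it applies unchanged. For the last claim, note that every term
has coefficient $1$ at $q=-1$.
\end{proof}

\section{Open questions}
We close with two questions that the argument leaves unanswered.
\begin{enumerate}
\item Can strand reversal also show that the relations in \cite{RT} generate $\ker f$,
without passing through tagged webs?
\item If $\lambda(e)$ is not minuscule, an edge may carry several strands for one root.
Does Theorem~\ref{thm:minuscule} have an analogue in that setting?
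\end{enumerate}

\end{document}
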